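# Interior rays of the Gaussian free field: uniqueness from planar order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Miller and Sheffield that the Gaussian free field has a unique flow line started from an interior point, and that this flow line is a function of the field. We cover all $\kappa\in(0,4)$, all admissible conical and logarithmic singularities, and all domains. The original proof classifies the ways in which interior flow lines cross, bounce and merge. We show instead that two conditionally independent flow lines, lifted to the universal cover of the punctured plane, are equal or disjoint. Disjoint paths are strictly ordered, and this is incompatible with their having the same law.

## 1 Introduction

### 1.1 Overview

Let $h$ be a Gaussian free field (GFF). The flow lines of the formal vector field $e^{ih/\chi}$ are defined by coupling $h$ with SLE curves. For paths started on the boundary, this coupling was constructed, and the path was shown to be a function of the field, in [Dub09a, MS16]; see also [SS13] for level lines. The basic theorem of [MS17] extends both statements to interior starting points (Theorems 1.1, 1.2 and 1.4 there). We reprove that theorem in full. We use no result of [MS17], and we do not revisit its applications to time-reversal and space-filling curves.

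The difficulty is that an interior flow line winds around its starting point infinitely often, and may touch itself as it does so. Two candidate paths can therefore be entangled at every scale. The proof in [MS17, Sections 3.2–3.4] has four stages:

1. It determines how flow lines interact at every possible height difference.
2. It bounds the number of crossings.
3. It traps one candidate in pockets formed by the other, adding a fan of auxiliary flow lines when the paths are simple.
4. It repeats the trapping argument to get uniqueness of the law in a general domain.

We know of no independent proof. The duality argument in [MS17, Remark 4.3] relies on the same interaction theory.

We need no crossing rule, crossing bound or trapping argument. We prove uniqueness in law first, from a contracting one-dimensional SDE. We then lift the two candidates to the universal cover, choosing the lifts that carry the same height. If these lifts meet at all, elementary topology provides one meeting at which they must merge. If they do not meet, one lies to the left of the other, and ergodicity rules this out.

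Several ideas are borrowed. Deducing pathwise uniqueness from uniqueness in law and an order is a classical device for one-dimensional SDEs [Per82, LG83]. The probes of Section 3.2 are a reduced form of the tails of [MS17, Section 3.2], and our use of scale invariance follows [MS17, Section 3.4]. Measuring winding by secants goes back to Hopf [Hop35]. Flow lines of a periodic field on a universal cover also appear in [DHTY26].

### 1.2 Statement of the main result

Fix $\kappa\in(0,4)$ and $\beta\in\mathbf R$, and let
$$\lambda=\frac{\pi}{\sqrt\kappa},\qquad \chi=\frac2{\sqrt\kappa}-\frac{\sqrt\kappa}2 .$$
Fix $\alpha>-\chi$ and set
$$m=2\pi(\chi+\alpha),\qquad \rho=\frac m\lambda-2=2-\kappa+\frac{2\pi\alpha}{\lambda}>-2 .$$
Let $D$ be a domain containing the starting point, which we take to be $0$. Either $D$ has harmonically non-trivial boundary and $h$ is a GFF on $D$ with given boundary data, or $D=\mathbf C$ and $h$ is a whole-plane GFF modulo $m\mathbf Z$. Put $h_{\alpha\beta}=h-\alpha\arg(\cdot)-\beta\log|\cdot|$.

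We recall $\alpha$-flow line boundary conditions in Section 2.3. As in [MS17], they refer to continuous, non-self-crossing and non-self-tracing paths that avoid $0$ after they start, have a left and a right side, and have a continuous whole-plane Loewner driving function. Paths are taken modulo parameterization and run until they reach $\partial D$, that is, until they have left every compact subset of $D$.

**Theorem 1.1.**

1. *There is a unique coupling of $h_{\alpha\beta}$ with a path $\eta$ from $0$ having the following property. Given $\eta$ up to a stopping time, $h_{\alpha\beta}$ is the sum of a zero-boundary GFF off the path and a conditionally independent harmonic function. This function has $\alpha$-flow line boundary conditions along the path, jumps as $h_{\alpha\beta}$ does across the branch cut of $\arg$, and behaves as $h_{\alpha\beta}$ does on $\partial D$ (at $\infty$ if $D=\mathbf C$). The stopped path is a local set.*
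2. *The lift of $\eta$ to the universal cover of $\mathbf C\setminus\{0\}$ is simple. The path itself is simple if $\rho\ge\kappa/2-2$, and self-touching otherwise. If $D=\mathbf C$ and $\beta=0$, it is a whole-plane $\mathrm{SLE}_\kappa(\rho)$.*
3. *The path is almost surely determined by $h_{\alpha\beta}$ modulo $m\mathbf Z$.*

For $\alpha=\beta=0$ we have $m=2\pi\chi$ and $\rho=2-\kappa$, and the path is simple exactly when $\kappa\le 8/3$.

## 2 Preliminaries

Section 2.1 gives a convenient description of winding. Section 2.2 lists the results that we quote, and Section 2.3 passes to logarithmic coordinates.

### 2.1 Framed arcs

A **framing** of an oriented simple arc $b$ is a continuous branch $\Theta(u,v)$ of $\arg(b(v)-b(u))$ on $\{u<v\}$. Two framings differ by a multiple of $2\pi$, so a framing is determined by its restriction to any subarc.

Let $f$ be a conformal map of a simply connected domain. A branch of $\arg f'$ extends to a branch of $\arg\frac{f(z)-f(w)}{z-w}$. Adding this branch transports framings, including those of boundary arcs. Fields are transported by $h\mapsto h\circ f^{-1}-\chi\arg(f^{-1})'$.

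A framed arc has **height $c$** if the field has the following boundary values along it.

- When its left side is mapped to an interval of $\partial\mathbf H$ with framing $0$, the value is $c-\lambda$.
- When its right side is mapped to an interval of $\partial \mathbf H$ with framing $\pi$, the value is $c+\lambda$.

These are the usual flow line boundary conditions with angle $-c/\chi$. Adding $2\pi$ to the framing has the same effect on them as adding $2\pi\chi$ to $c$.

A simple curve in $\mathbf H$ started on $\mathbf R$, or in $\mathbf C$ started at imaginary part $-\infty$, has a **standard framing**. To define it, extend the curve to a simple curve ending in an upward vertical ray, and require $\Theta=\pi/2$ on that ray. The extension does not matter: the condition says that the secants from the beginning of the curve to high points of the ray have argument in $(0,\pi)$.

Suppose that a framed arc $b$ first meets a framed arc $a$ at an interior point $p$ of $a$. Write $a^-,b^-$ for the parts before $p$, and $a^+$ for the part of $a$ after $p$. We call the meeting **aligned** if the concatenation $b^-a^+$ has a framing that restricts to the two given ones. This property is local and conformally invariant.

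For example, let $a,b$ be arcs in $\mathbf H$ started on $\mathbf R$, with their standard framings. They are aligned whenever $a^+$ lies in the unbounded component of $\mathbf H\setminus(a^-\cup b^-)$, because $a$ and $b^-a^+$ then have a common extension to $\infty$.

### 2.2 Local sets and boundary emanating flow lines

A path is **local** if its initial segments up to stopping times are local sets. Conditioning on such a segment always includes conditioning on the associated harmonic function. We use two standard facts about local sets.

**(L1)** [SS13, Lemmas 3.9–3.11] Given the field, the law of a local path stopped within an open set depends only on the field in that set. The union of conditionally independent local sets is local. The boundary data of the union along one set is unchanged at positive distance from the others.

**(L2)** [MS16, Proposition 3.4; ALS22, Theorem 2.9] Suppose that the domains of two GFFs contain $V$, and that the fields have the same boundary data on a union $I$ of open arcs of $\partial V$, possibly empty. Their restrictions to any relatively compact subset of $V\cup I$ are mutually absolutely continuous. If a local path of the first field stays in such a subset, sampling it from the second field by the same conditional law gives a local path with the same boundary data.

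Both facts follow from the Markov property and the Cameron–Martin theorem, and hold equally for the whole-plane field. Next, consider a GFF on $\mathbf H$ with piecewise constant boundary data.

**(F1)** [MS16, Theorems 1.1–1.3 and 2.4, Proposition 6.5] From a given boundary point, up to the continuation threshold, there is a unique local path with continuous Loewner driving function that has height $0$ for its standard framing. It is a continuous $\mathrm{SLE}_\kappa(\underline\rho)$ and a function of the field. Other heights are obtained by adding a constant to the field.

**(F2)** [MS16, Sections 2 and 5; Dub09b, Lemma 15] Suppose that the path starts at $0$ and the data is $-\lambda$ on $(-\infty,0)$, $\lambda$ on $(0,x)$, and $\lambda(1+\rho)$ on $(x,\infty)$, where $x\geq0$. If $\rho>-2$, the path is simple and returns to $\mathbf R$ only in $(x,\infty)$. It does so exactly when the driving function collides with the force point, which happens on a null set of times. If $\rho=-2$ and $x>0$, the path ends at its first return to $\mathbf R$, which is in $(x,\infty)$. The mirror statements also hold.

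**(F3)** [MS16, Theorem 1.5 and Proposition 7.4] Consider flow lines from $x'<x$ with heights $c'\le c$. If $c'=c$, they merge when they meet. If $c'<c$, the first stays weakly to the left of the second and, given the second, is the flow line of the conditional field on that side.

We use (F3) only before the paths return to the boundary. In this form, the case $c'<c$ follows from the case of a common starting point: stop both paths on leaving a half-disk and apply (L2).

A **chart** is a simply connected domain $V$, a finite union $I$ of open boundary arcs, a starting point in $I$, and boundary data on $I$ that becomes piecewise constant when $V$ is mapped to $\mathbf H$. Suppose that the field, conditionally on some $\sigma$-algebra determining the chart, is a GFF with this data on $I$. By (F1) and (L2), it has a unique flow line in the chart, run until it leaves the compact subsets of $V\cup I$ or reaches the continuation threshold.

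This flow line is a measurable function of the chart and the field in it. In particular, it does not depend on the $\sigma$-algebra, and passing to a subchart only stops it earlier. We choose charts from countable families, using polygons with rational vertices.

### 2.3 The cylinder

Let $D=\mathbf C$ and write $z=e^{-iw}$. In the coordinate $w$, the field becomes
$$\mathfrak h(w)=h(e^{-iw})+\frac m{2\pi}\operatorname{Re}w-\beta\operatorname{Im}w+\frac{\pi\chi}2,\qquad \mathfrak h(w+2\pi)=\mathfrak h(w)+m .$$
Dilations become vertical translations, which preserve the law of $\mathfrak h$ modulo $m$.

When we need a representative, we give the additive constant Lebesgue measure. The resulting measure is $\sigma$-finite, but conditional laws given an initial segment of the path are probability measures. Stationarity and ergodicity will always refer to the probability measure modulo $m$.

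A path $\eta$ has lifts $\gamma_n=\gamma+2\pi n$. The **$\alpha$-flow line boundary conditions** say that, for a suitable choice of $\gamma=\gamma_0$, each $\gamma_n$ has height $mn$ for its standard framing. Different choices give mutually singular conditional laws, so $\gamma$ is a function of $(\mathfrak h,\eta)$.

Let $U_t$ be the upper component of the complement of $\bigcup_n\gamma_n(-\infty,t]$. Parameterize so that the conformal map $g_t:U_t\to\mathbf H$ satisfies $g_t(w)=w-it+o(1)$ at $i\infty$. Then
$$\partial_tg_t=\cot\frac{g_t-W_t}2 .$$
The parts of the left and right sides of $\gamma$ that border $U_t$ correspond to intervals $(O_t,W_t)$ and $(W_t,O_t+2\pi)$. We call these open arcs **visible**, and put $\theta_t=W_t-O_t\in[0,2\pi]$. The conditional mean of $\mathfrak h$ in $U_t$ is
$$H_t=\lambda-\frac2{\sqrt\kappa}\arg\sin\frac{g_t-W_t}2-\frac\rho{\sqrt\kappa}\arg\sin\frac{g_t-O_t}2-\chi\arg g_t'-\beta\operatorname{Im}g_t. \tag{2.1}$$
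Here $\arg\sin(\cdot/2)$ vanishes on $(0,2\pi)$, and $\arg g_t'$ vanishes at $i\infty$. As $\operatorname{Im}w\to\infty$,
$$H_t(w)-\frac m{2\pi}\operatorname{Re}w+\beta\operatorname{Im}w\ \longrightarrow\ M_t:=\beta t-\frac{\lambda\rho}2-\frac{W_t+\rho O_t/2}{\sqrt\kappa}. \tag{2.2}$$

## 3 Interior flow lines

In Section 3.1 we construct the coupling and show that its law is unique. In Section 3.2 we show that every short piece of the path is traced by an auxiliary flow line started nearby. Section 3.3 uses this to prove that two lifts are equal or disjoint, and Section 3.4 completes the proof.

### 3.1 Constructing the coupling

**Proposition 3.1.** *Parts 1 and 2 of Theorem 1.1 hold. The conditional law of the path given the field, stopped in a relatively compact subdomain, does not depend on $D$ and depends only on the field modulo $m$. When $D=\mathbf C$, the coupling is stationary and ergodic under dilations.*

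We begin with the radial problem.

**Lemma 3.2.** *Fix $W_0-O_0\in[0,2\pi]$ and let $g_0$ be the identity. Consider a zero-boundary GFF on $\mathbf H/2\pi\mathbf Z$ plus $H_0$. There is a unique local path $\gamma$ from $W_0$ with conditional means (2.1). It is continuous, simple, and defined for all time. It hits $\mathbf R$ or the past of a translate exactly when $\theta_t\in\{0,2\pi\}$. Moreover, $M$ is a standard Brownian motion and*
$$d\theta_t=\Big(\frac{\rho+2}2\cot\frac{\theta_t}2+\sqrt\kappa\,\beta\Big)dt-\sqrt\kappa\,dM_t . \tag{3.1}$$

*Proof.* The half-disk of radius $1$ about $W_0$ is a chart. Its boundary contains at most one force point, $O_0$ or $O_0+2\pi$, of weight $\rho>-2$. Run its flow line until it leaves the half-disk of radius $1/2$; we call this a *step*. By (L2), the path is local with conditional mean (2.1). By (F1), there is no other choice. Now apply $g_t$ and repeat. The chordal force point follows its Loewner flow, so
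$$dO_t=-\cot(\theta_t/2)\,dt .$$

Let $A_R$ be the average of $\mathfrak h-\frac m{2\pi}\operatorname{Re}w+\beta\operatorname{Im}w$ over one period of the line $\{\operatorname{Im}w=R\}$. Given the path up to time $t<R-\log4$, the variable $A_R$ is Gaussian with mean $M_t$. Its variance is $R-t$, as one sees by averaging the Green's function. Thus $\exp(i\xi M_t+\xi^2t/2)$ is a martingale for each real $\xi$, and $M$ is a Brownian motion. Substituting $dO_t$ into (2.2) gives (3.1).

Near either endpoint, (3.1) is a Girsanov perturbation of a Bessel equation of dimension
$$d=1+\frac{2(\rho+2)}\kappa>1 .$$
Hence $\theta$ and $W$ extend continuously to every finite time. Each step produces a hull of diameter at least $1/2$, so uniform continuity of $W$ prevents the steps from accumulating.

The statement about hitting follows from (F2). Finally, suppose that $\gamma$ is simple up to the start of a step. It lies weakly to the left of $\gamma_1$, so it can touch $\gamma_1$ only from the left. It therefore contains no point of the visible left side of $\gamma_1$. Likewise, it contains no point of the visible right side of $\gamma_{-1}$. (The initial intervals of $\mathbf R$ count as parts of these sides.) By (F2), the next step is simple and can hit only these two arcs. So $\gamma$ remains simple. $\square$

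*Proof of Proposition 3.1.* **Uniqueness in the plane.** Let $\gamma$ be a path with the required property. After conditioning at any time $s$ and applying $g_s$, we are in the setting of Lemma 3.2. So $M$ evolves as a Brownian motion, and (3.1) holds on all of $\mathbf R$. The Gaussian identity above shows that $M_R$ has the law of $A_R$, which is Lebesgue measure. This determines the law of $M$.

The drift in (3.1) has derivative at most $-(\rho+2)/4$. Two solutions on $[s,t]$ driven by the same $M$ therefore satisfy
$$|\theta_t-\theta_t'|\le 2\pi e^{-(\rho+2)(t-s)/4}.$$
Thus $\theta_t$ is the limit, as $s\to-\infty$, of the solutions started from $\pi$ at time $s$. It is a stationary function of the increments of $M$. By (2.2), $(\theta,M)$ determines $W$ and hence the path. The conditional law of the field given the path is prescribed, so the coupling is unique.

Uniqueness also shows that the coupling is stationary, and that adding $m$ to the field does not change the conditional law of $\eta$. When $\beta=0$, the pair $(W,O)$ modulo $2\pi$ is the stationary solution of the radial $\mathrm{SLE}_\kappa(\rho)$ equation. This is the definition of whole-plane $\mathrm{SLE}_\kappa(\rho)$.

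**Existence in the plane.** Define $M,\theta,W$ as just described, and let $(g_t)$ be the whole-plane Loewner chain driven by $W$ [Law05, Chapter 4]. By Lemma 3.2, the chain restarted at time $s$ is generated by a continuous simple curve $\gamma^s$ in $\overline{\mathbf H}$. We claim that for every $t$ there is an $s<t$ with $\gamma^s[t,\infty)\subset\mathbf H$.

If $\rho\ge\kappa/2-2$, then $d\ge2$. So $\theta$ never hits $\{0,2\pi\}$, and the claim is immediate.

Otherwise, $\theta$ hits both endpoints at arbitrarily negative times. Choose $s<t_1<t_2<t$ such that $\theta_{t_1}=0$, $\theta_{t_2}=2\pi$, and $\theta\in(0,2\pi)$ in between. During $(t_1,t_2)$, the curve $\gamma^s$ stays in $\mathbf H$. By (F2), at time $t_2$ it hits the visible left side of its right translate. That whole side was drawn after $t_1$, because $\theta_{t_1}=0$. So a compact subarc of $\gamma^s(t_1,t_2]$ and its translates separate $\mathbf R$ from $i\infty$. This proves the claim.

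The curves $g_s^{-1}\circ\gamma^s$ now define a continuous simple curve $\gamma$. Its imaginary part is at most $t+\log 4$ at time $t$, so its projection $\eta$ starts from $0$. The assertions about self-touching follow from Lemma 3.2.

For each $s$, Lemma 3.2 couples this curve with a field on $U_s$. These couplings are consistent, and $U_s$ increases to $\mathbf C$ as $s\to-\infty$. They therefore define a field on $\mathbf C$ with the required Markov property. On $U_s$, this field is a zero-boundary GFF plus $H_s$. As $s\to-\infty$, the covariance on mean-zero test functions converges to that of the whole-plane GFF, and the convergence in (2.2) becomes locally uniform. Since $M_s$ has Lebesgue law, the field has the law of $\mathfrak h$.

**Ergodicity.** Approximate an invariant random variable by one depending only on the path up to some time and the field below some level, and translate downward. This shows that it is measurable with respect to the path up to time $s$ and the field below level $r$, for all $r,s$. Given the path up to time $s$, the field modulo $m$ is a GFF plus a known function, and its germ at the origin is trivial. So the variable is measurable with respect to the germ of the path. That germ is generated by the remote past of a Brownian motion on $\mathbf R/m\mathbf Z$, and is trivial.

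**General domains.** Exhaust $D$ by relatively compact subdomains $D_k\ni0$. By (L1) and (L2), the whole-plane path stopped on leaving $D_k$ transfers to the field on $D$. These stopped paths are consistent, and their increasing limit has the required properties.

Conversely, any path in $D$ with the property in part 1 is local. Stop it on leaving $D_k$, transfer it to the whole-plane field, and continue it by Lemma 3.2. The result is the whole-plane coupling, by uniqueness there. Hence the conditional law of the stopped path is the one already constructed. $\square$

The defining property of the coupling is conformally covariant. By uniqueness, so is the conditional law of the path given the field.

### 3.2 Probes

From now on $D=\mathbf C$, and we work in the coordinate $w$. For $q\in\mathbf Q+i\mathbf Q$ and $c\in m\mathbf Z$, the **probe** from $q$ of height $c$ is the flow line of $\mathfrak h-c$ from $q$, with $\alpha=\beta=0$, stopped on leaving $B(q,1)$. It is defined by Proposition 3.1 and (L2). We frame its simple subarcs so that they have height $c$. The path $\gamma$, any further copies of it, and all probes are sampled conditionally independently given $\mathfrak h$.

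A probe **shadows** $\gamma_n[s,t]$ if it has height $mn$ and traces this arc, with the same framing, before it is stopped and without having visited the arc earlier. Replacing a piece of $\gamma$ by a probe lets us ignore the earlier turns of $\gamma$.

**Proposition 3.3.** *Almost surely, the following hold for $\gamma$ and for each of its translates.*

(a) *A probe that shadows $\gamma[s,T]$, with $s<T$, also shadows $\gamma[s,T+\delta]$ for some $\delta>0$.*

(b) *Every time lies in the interior of an interval on which some probe shadows $\gamma$.*

We need two lemmas. Call a time **marked** for a path if it is the first hitting time of a closed rational disk after a rational time. These form a countable family of stopping times. If two paths trace a common simple arc, the points marked for both are dense in it.

The **past** of a subarc is the part of its path drawn before it; for $\gamma$, this includes all translates of that part. Two simple subarcs $a,b$ of different paths are **isolated** if:

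- they begin at distinct points, at marked times, and $a\cup b$ has diameter less than $1$;
- each past meets $a\cup b$ only at its own tip, which it visits only once;
- neither past is separated from $\infty$ by $a\cup b$.

**Lemma 3.4.** *Almost surely, the following holds for all isolated arcs $a,b$ whose first meeting is aligned.*

(i) *If their heights are equal, they merge at that meeting.*

(ii) *Suppose that $b$ meets the left side of $a$ and has smaller height. Then it stays on that side. Let $p$ be an interior point of both arcs at which they meet. Let $V$ be a chart on the left of $a$, containing $b$ up to $p$, whose arcs $I$ lie on $a$ and around the tip of the past of $b$. Then $b$ agrees with the flow line in $V$ until some time after $p$.*

*The mirror image of (ii) also holds.*

*Proof.* Take a rational polygon around $a\cup b$ and the regions it encloses, so close that both pasts leave the polygon. Remove the pasts, and let $\Omega$ be the component containing the arcs. It is simply connected. Condition on the two pasts. By (L1) and (F1), both arcs are flow lines in $\Omega$, where $I$ consists of short arcs around the two tips.

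Map $\Omega$ to $\mathbf H$, choosing the point sent to $\infty$ so that $a^+$ lies in the unbounded component of $\mathbf H\setminus(a^-\cup b^-)$. The standard framings are aligned, and so are the given ones. The given framings therefore differ from the standard ones by the same multiple of $2\pi$. So passing to standard framings does not change the difference of the heights.

The assertions are now those of (F3). For the last one, note that the continuation of $a$ avoids $b$ up to $p$, since the paths are simple and do not cross. We may therefore pass to a subchart that avoids this continuation. All the assertions are almost sure statements about the two arcs and the field near them, so (L2) transfers them to $\Omega$. Only countably many choices were made. $\square$

**Lemma 3.5.** *Almost surely, for all $u<v<T$, there is a probe with the following property. It has an initial segment of diameter less than $1/2$ that meets $\gamma(-\infty,T]$ only at its endpoint $\gamma(s)$, where $s\in(u,v)$. It then shadows $\gamma[s,s+\delta]$ for some $\delta>0$. The same holds for each translate.*

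*Proof.* First consider a GFF on $\mathbf H$ with boundary value $\lambda$. Orient $\mathbf R$ leftward, with framing $\pi$. Let $E(z)$ be the event that the flow line from $z$, with $\alpha=\beta=0$, reaches $\mathbf R$ without leaving $B(\operatorname{Re}z,2\operatorname{Im}z)$ and is aligned with it. The probability of $E(z)$ does not depend on $z$. We show that it is positive.

Stop the flow line from $i$ on $\partial B(i,1/2)$. Join its tip to an interval $J\subset\mathbf R$ by a simply connected corridor inside $B(0,2)$. Every continuation through the corridor misses alignment by the same multiple of $2\pi$.

Add to the field a compactly supported smooth function equal to $2\pi\chi k$ on $B(i,3/4)$. This leaves the stopped path unchanged, shifts its framing by $2\pi k$, and gives an equivalent law. Hence the multiple is zero with positive probability.

On that event, map the corridor to $\mathbf H$, with the tip going to $0$ and $J$ to $(-\infty,-1)$. The data is $\mp\lambda$ on the two sides of $0$, and $\lambda$ on $J$. By (L2) and the case $\rho=-2$ of (F2), the path reaches $J$ through the corridor with positive probability. Thus $\mathbf P[E(i)]>0$.

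Let $z_j\to x\in\mathbf R$, and use conditionally independent flow lines from these points. The event that infinitely many $E(z_j)$ occur has positive probability. It depends only on the germ of the field at $x$ and on the tail of the independent variables used to sample the paths. So it has probability one.

Now fix a rational $r\in(u,v)$ and condition on $\gamma(-\infty,r]$. Almost surely $\theta\in(0,2\pi)$ near time $r$. Choose $x$ slightly to the right of $W_r$, so that $g_r^{-1}(x)=\gamma(s_0)$ with $s_0\in(u,r)$ and no self-touching of $\eta$ occurs near time $s_0$. Choose distinct rational points $q_j$ with $g_r(q_j)\to x$.

Near $x$, the transformed field has boundary value $\lambda$. By (L2) and conformal covariance, infinitely many of the probes from the $q_j$ make an aligned first meeting with $\gamma$, within shrinking neighborhoods of $\gamma(s_0)$. Since $\gamma$ is simple, these neighborhoods eventually avoid $\gamma[r,T]$. Short arcs around such a meeting are isolated, so Lemma 3.4(i) completes the proof. $\square$

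*Proof of Proposition 3.3.* Let $N(T)$ be the number of earlier visits of $\eta$ to $\eta(T)$. Equivalently, it is the number of $k\ne0$ with $\gamma(T)\in\gamma_k(-\infty,T]$. It is finite and upper semicontinuous. We prove both statements, for all translates at once, by induction on $N(T)$.

First, (a) at all times with $N\le n$ implies (b) at all such times. Indeed, suppose $N(T)\le n$. Choose $u<T$ so that $N\le n$ on $[u,T]$ and $\gamma[u,T]$ has diameter less than $1/4$. Take a probe from Lemma 3.5. Its initial segment avoids the rest of $\gamma$ up to time $T$, and it cannot be stopped while following $\gamma[u,T]$. By continuity and (a), it shadows $\gamma$ beyond $T$.

To prove (a), let $\xi$ be a probe shadowing $\gamma$ up to $p=\gamma(T)$. We take $r<T$ close to $T$, with $\theta_r\in(0,2\pi)$ and with $\gamma(r)$ marked for both paths.

If $N(T)=0$, a thin neighborhood of $\gamma[r,T]$, slit along the common past, is a chart for both paths. Both follow the flow line in this chart, so they agree beyond $p$.

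Suppose now that $N(T)>0$, so that $p\notin U_r$. For $r$ close to $T$, the curve $g_r(\gamma[r,T])$ lies within one step of Lemma 3.2. By (F2), $p$ lies on the visible left side of $\gamma_1$ or the visible right side of $\gamma_{-1}$. By symmetry, assume the first, and write $p=\gamma_1(t')$. Then $N(t')<N(T)$. By induction, a probe $\xi'$ of height $m$ shadows $\gamma_1$ on an interval around $t'$.

Fix a small ball about $p$ that avoids the parts of $\xi$ and $\xi'$ drawn before their shadowing begins. Move $r$ closer to $T$, so that $\gamma[r,T]$ and the part of $\gamma_1$ between its hitting points lie in this ball and in the shadowed arcs. Define two arcs:

- $a$ is an arc of $\xi'$ within the side of $\gamma_1$ visible at time $r$. It begins just before the first point of $\gamma_1$ hit by $\gamma[r,T]$, and ends just after $p$.
- $b$ is the arc of $\xi$ from $\gamma(r)$ to just after $p$.

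If $b$ ends soon enough, these arcs are isolated. Indeed, the parts of $\gamma$ and $\gamma_1$ preceding them are connected and unbounded, and meet $a\cup b$ only at their tips. Their first meeting is aligned. To see this, apply $g_r$: the arc $b$ has the standard framing, and $a$ becomes a real interval with framing $0$ pointing away from $W_r$.

Let $V$ be a thin neighborhood in $U_r$ of $\gamma[r,T]$, the part of $a$ between its first and last hitting points, and the regions between them. Its arcs $I$ lie on $a$ and around $\gamma(r)$. Given $\gamma(-\infty,r]$, this is a chart whose flow line is $\gamma$. By Lemma 3.4(ii), $\xi$ follows the same flow line until after $p$. So the two paths agree beyond $p$, which proves (a). $\square$

### 3.3 Lifts that meet are equal

Let $\eta,\widetilde\eta$ be conditionally independent flow lines from $0$, and let $\gamma,\widetilde\gamma$ be their lifts of height $0$.

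**Proposition 3.6.** *Almost surely, $\gamma$ and $\widetilde\gamma$ are equal or disjoint.*

*Proof.* Consider the time at which the longest common initial segment ends, and the time at which the longest common terminal segment begins. Both have translation invariant laws, so both are almost surely $\pm\infty$. Thus, on $\{\gamma\ne\widetilde\gamma\}$, the curves share neither an initial nor a terminal segment. We work on this event and suppose that $\widetilde\gamma(t_1)\in\gamma$ for some $t_1$.

**Step 1: there is an aligned meeting.** Choose a horizontal line above everything that either curve visits up to this intersection. Stop both curves when they first reach the line. Continue them by straight segments to a common point above it, and then vertically. Call the resulting simple curves $\Gamma$ and $\widetilde\Gamma$.

They have no common initial segment, so $\widetilde\Gamma\setminus\Gamma$ contains points $y_j$ visited at times tending to $-\infty$. By symmetry, assume that these lie to the left of $\Gamma$. The left side of $\Gamma$ is a Jordan domain in the sphere, and so is locally connected at its boundary point $\infty$. Also, $\widetilde\Gamma[t_1,\infty)\setminus\Gamma$ is bounded.

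For large $j$, we can therefore reach $y_j$ from the far left by a simple path that begins with a horizontal ray disjoint from $\widetilde\Gamma$ and avoids both $\Gamma$ and $\widetilde\Gamma[t_1,\infty)$. Let $\omega$ be this path stopped when it first hits $\widetilde\Gamma$, at a point $\widetilde\Gamma(t_0)$ with $t_0<t_1$. Let $p$ be the first point of $\Gamma$ that $\widetilde\Gamma$ hits after $t_0$. It is hit by time $t_1$, so it belongs to the original curves.

Consider two simple curves:

- $\omega$, followed by $\widetilde\Gamma$ from $t_0$ onward;
- $\omega$, followed by $\widetilde\Gamma$ from $t_0$ to $p$, followed by $\Gamma$ from $p$ onward.

Each begins with a rightward ray and ends with an upward ray. For any such simple curve, the framing that equals $0$ on the first ray equals $\pi/2$ on the last. Indeed, the secants from a far-left point have argument in $(-\pi/2,\pi/2)$, and those to a very high point have argument in $(0,\pi)$ modulo $2\pi$.

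With these framings, the first curve induces the standard framing of $\widetilde\Gamma$, and the second induces that of $\Gamma$ after $p$. The two framings agree on their common part. So the meeting at $p$ is aligned.

**Step 2: the curves merge there.** By Proposition 3.3(b), two probes shadow $\gamma$ and $\widetilde\gamma$ around $p$. Start an arc $b$ of the second probe shortly before $p$. Choose an arc $a$ of the first probe around $p$, so short that it avoids the past of $b$. Finally, end $b$ so soon after $p$ that it avoids both pasts.

Since $a\cup b^-$ is a tree and the rest of $b$ is arbitrarily small, these arcs are isolated. By Lemma 3.4(i), they merge. Hence $\gamma$ and $\widetilde\gamma$ share a framed arc starting at $p$.

Suppose that the maximal such arc has an endpoint. By Proposition 3.3(b), some probe shadows $\gamma$ around that endpoint. The same probe shadows $\widetilde\gamma$ up to the endpoint, and therefore beyond it, by Proposition 3.3(a). This contradicts maximality. So the curves share a terminal segment, which is impossible. $\square$

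**Remark 3.7.** If $\rho\ge\kappa/2-2$, neither curve touches its own translates. Lemma 3.4 then applies directly to $\gamma$ and $\widetilde\gamma$, and the common arc continues by uniqueness in a chart. Probes are needed only for self-touching paths.

### 3.4 The field determines the path

*Proof of Theorem 1.1.* By Proposition 3.1, only part 3 remains. Let $D=\mathbf C$. Write $X_R$ and $\widetilde X_R$ for the real parts of the points where $\gamma$ and $\widetilde\gamma$ first reach $\{\operatorname{Im}w=R\}$.

If the curves are disjoint, the sign of $X_R-\widetilde X_R$ does not depend on $R$. To see this, stop $\gamma$ on the line at level $R$ and continue it vertically. The curve $\widetilde\gamma$, stopped on the same line, lies entirely on one side of the result. This is the left side exactly when $\widetilde X_R<X_R$. For two values of $R$, the extended curves coincide below some level, so the early points of $\widetilde\gamma$ lie on the same side of both.

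It follows that the event
$$L=\{\gamma\cap\widetilde\gamma=\emptyset,\ \ \widetilde X_0<X_0\}$$
is invariant under dilations. It does not depend on the representative of the field, since changing the representative translates both lifts equally. Thus $\mathbf P[L\mid h_{\alpha\beta},\eta]$ is an invariant function of $(h_{\alpha\beta},\eta)$, and is constant by ergodicity. So $L$ is independent of $(h_{\alpha\beta},\eta)$. In the same way, it is independent of $(h_{\alpha\beta},\widetilde\eta)$.

Now choose the representative as a measurable function of the field modulo $m$. If $\mathbf P[L]>0$, then $X_0$ and $\widetilde X_0$ have the same law given $L$. This is impossible, because $\widetilde X_0<X_0$ on $L$. Hence $\mathbf P[L]=0$, and by symmetry the two lifts almost surely intersect.

Proposition 3.6 now gives $\eta=\widetilde\eta$ almost surely. The two paths were conditionally independent and identically distributed given the field. So their conditional law is a point mass, and $\eta$ is a function of $h_{\alpha\beta}$ modulo $m\mathbf Z$.

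For general $D$, Proposition 3.1 shows that the path stopped on leaving $D_k$ has the same conditional law given the field as in the plane. By (L2), this law is again almost surely a point mass depending only on the field modulo $m\mathbf Z$. Letting $k\to\infty$ completes the proof. $\square$
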